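\documentclass[a4paper,10pt,leqno]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\makeatletter\let\c@equation=\c@theorem\makeatother
\renewcommand{\theequation}{\thetheorem}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IP}{\mathbb{P}}
\DeclareMathOperator{\aut}{aut}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\id}{id}

\title[On Moore's Conjecture for finitely generated modules]
{On Moore's Conjecture for finitely generated modules over crossed product rings}
\author{Claude}
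\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove Moore's Conjecture for finitely generated modules over crossed product
rings $R \ast G$, where $G$ is residually finite or, more generally, locally
embeddable into finite groups. In particular, if such a group is torsion-free,
a finitely generated module which is projective over a subgroup of finite index
is projective. We also extend Chouinard's theorem to finitely generated virtually
projective modules over residually finite groups.
\end{abstract}

\maketitle

\section*{Introduction}

Let $H$ be a subgroup of finite index of a torsion-free group $G$, and let $R$ be
a ring. \emph{Moore's Conjecture} asserts that an $RG$-module is projective as soon
as it is projective over $RH$. Applied to a syzygy of the trivial module, this
gives Serre's theorem that $G$ and $H$ have the same cohomological dimension.
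There is also a version for groups with torsion. It is recorded in Chouinard's
paper~\cite{Chouinard}, where it is proved for finite groups.

For infinite groups two lines of attack are known. The first uses actions on
finite-dimensional complexes. In this way
Aljadeff-Cornick-Ginosar-Kropholler~\cite{ACGK} treated finitely generated modules
for groups in Kropholler's class $\mathbf{H}\mathfrak{F}$. Aljadeff-Meir~\cite{AM}
treated all modules for groups in $\mathbf{LH}\mathfrak{F}$, and
Emmanouil-Ren~\cite{ER} enlarged this class further. The second is due to
Aljadeff~\cite{Aljadeff} and needs a hypothesis on the torsion in the profinite
completion $\widehat{G}$, for instance that there is none. Residual finiteness
implies neither hypothesis. The first Grigorchuk group does not belong to
$\mathbf{H}\mathfrak{F}$ (see~\cite{Gandini}), and the profinite completion of a
torsion-free residually finite group can have torsion (see~\cite{Lubotzky}).

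We settle the case of finitely generated modules for all residually finite groups.
The coefficients will be arbitrary crossed products $R \ast G$
(see Section~\ref{sec:crossed}). Here we follow Bartels-L\"uck~\cite{BL}, who found
that the Farrell-Jones Conjecture, once it is stated for all twisted coefficients,
implies its own fibered version and hence passes to colimits. The same mechanism
is at work below. It is needed even for group rings, because the proofs move normal
subgroups of $G$ into the coefficients.

\begin{definition}[Moore's Conjecture for finitely generated modules]
\label{def:Moore}
Let $H \subseteq G$ be a subgroup of finite index and $R$ a ring. The triple
$(G,H,R)$ satisfies \emph{Moore's condition} if every prime which is the order of
an element of $G \setminus H$ is invertible in $R$.

The group $G$ satisfies \emph{Moore's Conjecture for finitely generated modules} if
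for every such triple and every crossed product $R \ast G$, each finitely generated
$R \ast G$-module which is projective over $R \ast H$ is projective over $R \ast G$.
\end{definition}

Moore's condition always holds if $G$ is torsion-free. A group is \emph{locally
embeddable into finite groups}~\cite{VG} if every finite subset $T$ admits an
injective map $\psi$ to a finite group with $\psi(gh) = \psi(g)\psi(h)$ whenever
$g,h,gh \in T$. Residually finite groups have this property.

Our main result is the following.

\begin{theorem} \label{the:LEF}
Every group which is locally embeddable into finite groups satisfies Moore's
Conjecture for finitely generated modules.
\end{theorem}

It rests on a statement about \emph{bounded resolutions}. Roughly speaking, these
are projective resolutions all of whose differentials are supported on one finite
subset of $G$ (see Definition~\ref{def:bounded}). By an \emph{elementary abelian}
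group we mean a finite group $(\IZ/p)^k$ for a prime $p$ and $k \ge 0$.

\begin{theorem} \label{the:bounded}
Let $G$ be residually finite and let $M$ be an $R \ast G$-module with a bounded
resolution.
\begin{enumerate}
\item If $M$ is projective over $R$, then it has finite projective dimension over
$R \ast L$ for some subgroup $L \subseteq G$ of finite index.
\item If $M$ is projective over $R \ast E$ for every elementary abelian subgroup
$E \subseteq G$, then it has finite projective dimension over $R \ast G$.
\end{enumerate}
\end{theorem}

Since the coefficients are arbitrary, we obtain Chouinard's theorem in a fibered
form. Call a module \emph{virtually projective} if it is projective over $R \ast H$
for some subgroup $H$ of finite index.

\begin{theorem} \label{the:fibered}
Let $\phi \colon G \to G'$ be a homomorphism from any group to a residually finite
group. A finitely generated virtually projective $R \ast G$-module is projective if
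and only if it is projective over $R \ast \phi^{-1}(E)$ for every elementary abelian
subgroup $E \subseteq G'$.
\end{theorem}

The next corollary should be compared with~\cite{Aljadeff}. Its hypothesis concerns
only the elements of $G$, and not all elements of $\widehat{G}$.

\begin{corollary} \label{cor:profinite}
Let $H \subseteq G$ have finite index. Suppose that $g^p$ has non-trivial image in
$\widehat{G}$ for every $g \in G \setminus H$ and every prime $p$ which is not
invertible in $R$. Then each finitely generated $R \ast G$-module which is projective
over $R \ast H$ is projective.
\end{corollary}

\begin{theorem} \label{the:colimits}
The class of groups satisfying Moore's Conjecture for finitely generated modules is
closed under directed colimits with arbitrary structure maps.
\end{theorem}

Here are two applications. A module is \emph{of type $FP$} if it has a finite
resolution by finitely generated projective modules. A ring is \emph{regular
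coherent} if all its finitely presented modules are of type $FP$.

\begin{corollary} \label{cor:regular}
Let $G$ be locally embeddable into finite groups and let $(G,H,R)$ satisfy Moore's
condition. An $R \ast G$-module which is of type $FP$ over $R \ast H$ is of type $FP$
over $R \ast G$. In particular, if $R \ast H$ is regular coherent, so is $R \ast G$.
\end{corollary}

\begin{corollary} \label{cor:periodic}
Let $G$ be residually finite and let $R$ have finite global dimension. Consider an
exact sequence of $R \ast G$-modules
$$0 \to M \to P_{q-1} \to \cdots \to P_0 \to M \to 0$$
with $q \ge 1$ and all $P_k$ finitely generated projective. Then $M$ is virtually
projective. If $G$ is torsion-free, then $M$ is projective.
\end{corollary}

\begin{remark}[Scope] \label{rem:scope}
We do not decide Moore's Conjecture for infinitely generated modules, nor for
finitely generated modules over arbitrary groups. Finite generation is what produces
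a bounded resolution, and finite quotients are needed for the induction step.
\end{remark}

\begin{remark}[Origin of the method] \label{rem:credit}
To combine an induction theorem for a finite quotient with a geometric argument for
the preimages of its special subgroups is the method of Farrell-Hsiang~\cite{FH}.
Our geometric argument, Proposition~\ref{pro:cover}, is an instance of the principle
that small volume forces small width. Its proof by iterated cutting is modelled on
Papasoglu~\cite{Papasoglu} and Nabutovsky~\cite{Nabutovsky}, and the cuts use random
radii as in Bartal~\cite{Bartal}. To the best of our recollection, the comparison of
exponentially many walks with a factorially small volume also underlies OpenAI's work
on the Bass Conjecture in characteristic zero (see~\cite{OpenAI}), and we claim no
originality for it. The obstructions met here are torsion, so it is not enough to
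show that they are small. Exact vanishing comes from the Lov\'asz Local Lemma, applied
to one subgroup of finite index at a time.
\end{remark}

The sections are:\\[1mm]
\begin{tabular}{ll}
\ref{sec:crossed}. & Crossed product rings and their module categories\\
\ref{sec:bounded}. & Bounded resolutions\\
\ref{sec:walks}. & Walks in finite graphs\\
\ref{sec:projective}. & From walks to projective modules\\
\ref{sec:change}. & Changing the group\\
\ref{sec:proofs}. & Proof of the main theorems\\
& References
\end{tabular}

\section{Crossed product rings and their module categories}
\label{sec:crossed}

Rings are associative and unital, modules are left modules, and $\otimes$ without
subscript is taken over $\IZ$. The unit of a group is denoted by $e$.

A \emph{crossed product} $R \ast G = R \ast_{c,\tau} G$ is a ring containing $R$ which
is a free $R$-module on units $u_g$, $g \in G$, such that $u_e = 1$ and
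$$u_g r = c_g(r) u_g, \qquad u_g u_h = \tau(g,h) u_{gh}$$
for maps $c \colon G \to \aut(R)$ and $\tau \colon G \times G \to R^{\times}$. A subgroup
$K \subseteq G$ gives a subring $R \ast K$, over which $R \ast G$ is free. So projective
modules restrict to projective modules. If $K$ is normal, a choice of coset
representatives exhibits $R \ast G$ as a crossed product
\begin{equation}
R \ast G = (R \ast K) \ast (G/K). \label{absorb}
\end{equation}
Under this identification the subring belonging to a subgroup $E \subseteq G/K$ is
$R \ast \Gamma$, where $\Gamma$ is the preimage of $E$.

The data $(c,\tau)$ define only a weak $G$-action on the category of $R$-modules
(see~\cite[Section~4]{BL}). However, the twist cancels on morphisms. For
$R \ast G$-modules $P$ and $P'$, an $R$-linear map $f \colon P \to P'$ and $g \in G$ put
$$f_g := u_g \circ f \circ u_g^{-1}.$$
This map is again $R$-linear. Hence $f_{gh}$ commutes with $\tau(g,h)$, which gives
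$(f_h)_g = f_{gh}$. Thus $G$ acts on $\hom_R(P,P')$, compatibly with composition, and
the fixed points are the $R \ast G$-linear maps.

If $V$ is a $\IZ G$-module and $M$ is an $R \ast G$-module, then $V \otimes M$ is an
$R \ast G$-module by $ru_g(v \otimes x) = gv \otimes ru_gx$.

\begin{lemma} \label{lem:induced}
Let $M$ be an $R \ast G$-module.
\begin{enumerate}
\item If $M$ is projective over $R \ast K$ for a subgroup $K$, then
$\IZ[G/K] \otimes M$ is projective over $R \ast G$.
\item If $M$ is virtually projective and has finite projective dimension, then it is
projective.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) The map $(R \ast G) \otimes_{R \ast K} M \to \IZ[G/K] \otimes M$ sending $z \otimes x$
to $z(eK \otimes x)$ is bijective, as one sees coset by coset.
\\[1mm]
(ii) Let $M$ be projective over $R \ast H$, where $H$ has finite index. Suppose that the
projective dimension $k$ of $M$ is positive. Then $\Ext^k_{R \ast G}(M,-)$ is non-zero
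and right exact. Every module $N$ is a quotient of $\IZ[G/H] \otimes N$. Since
$\IZ[G/H]$ is a self-dual lattice, assertion~(i) gives
$$\Ext^k_{R \ast G}(M,\IZ[G/H] \otimes N) \cong \Ext^k_{R \ast G}(\IZ[G/H] \otimes M,N) = 0.$$
This is a contradiction.
\end{proof}

We need the following result. It is due to Chouinard~\cite{Chouinard} for group rings
and to Aljadeff-Ginosar~\cite{AG} for crossed products.

\begin{theorem} \label{the:Chouinard}
Let $F$ be a finite group, $A$ any ring and $A \ast F$ a crossed product. An
$A \ast F$-module is projective if and only if it is projective over $A \ast E$ for
every elementary abelian subgroup $E \subseteq F$.
\end{theorem}

We also use Maschke's theorem: if $|F|$ is invertible in $A$, an $A \ast F$-module which
is projective over $A$ is projective. It follows by averaging an $A$-linear splitting
with the action defined above.

\section{Bounded resolutions}
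\label{sec:bounded}

\begin{definition}[Partition of unity] \label{def:partition}
A \emph{partition of unity} on an $R \ast G$-module $P$ is an $R$-linear map
$a \colon P \to P$ such that for each $v \in P$ we have $a_g(v) = 0$ for almost all
$g \in G$ and $\sum_{g \in G} a_g(v) = v$. It is \emph{of finite type} if its image lies
in a finitely generated $R$-submodule.
\end{definition}

On a free module, the projection onto the $R$-span of a basis along the translates of
this span is a partition of unity. We can compose it with the inclusion of and the
projection onto a direct summand. Hence every projective module has a partition of
unity, and every finitely generated projective module has one of finite type.

\begin{definition}[Bounded resolution] \label{def:bounded}
A projective resolution $\varepsilon \colon P_* \to M$ over $R \ast G$ is \emph{bounded}
if there are partitions of unity $a^k$ on $P_k$ and a finite subset $S \subseteq G$ such
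that
$$a^{k-1} \circ \partial_k \circ a^k_g = 0 \quad \text{for all } k \ge 1 \text{ and } g \notin S.$$
We always arrange that $e \in S = S^{-1}$, and we then call the resolution
\emph{$S$-bounded}.
\end{definition}

Applying the $G$-action, we see that
\begin{equation}
a^{k-1}_g \circ \partial_k \circ a^k_h = 0 \quad \text{unless } g^{-1}h \in S. \label{steps}
\end{equation}

\begin{lemma} \label{lem:examples}
\begin{enumerate}
\item A periodic resolution by finitely generated projective modules is bounded.
\item A finitely generated virtually projective module has a bounded resolution.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Choose the $a^k$ periodically and of finite type. For fixed $k$, the image of
$\partial_k a^k$ lies in a finitely generated $R$-submodule, so $a^{k-1}_g \partial_k a^k = 0$
for almost all $g$. Acting with $g^{-1}$ gives $a^{k-1} \partial_k a^k_{g^{-1}} = 0$ for
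almost all $g$. Only finitely many $k$ have to be considered.
\\[1mm]
(ii) Let $M$ be projective over $R \ast H$. We may assume that $H$ is normal, and we put
$Q = G/H$. The module $M$ is finitely generated over $R \ast H$. So it has, as an
$R \ast H$-module, a partition of unity $a$ of finite type. Acting with coset
representatives, we see that for $v \in M$ almost all $a_g(v)$, $g \in G$, vanish, and that
$$\sum_{g \in q} a_g = \id_M \quad \text{for every coset } q \in Q.$$
As in~(i) there is a finite set $S \subseteq G$ with $a \circ a_g = 0$ for $g \notin S$.

Let $X_* \to \IZ$ be a free $\IZ Q$-resolution and let $b^k$ be a partition of unity on
the $\IZ Q$-module $X_k$. By Lemma~\ref{lem:induced}~(i), $P_* = X_* \otimes M$ is a
projective resolution of $M$. Put $a^k = b^k \otimes a$. Then
$$\sum_{g \in G} a^k_g = \sum_{q \in Q} b^k_q \otimes \sum_{g \in q} a_g = \id,$$
and $a^{k-1} \partial_k a^k_g = (b^{k-1} \partial_k b^k_{gH}) \otimes (a \circ a_g)$
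vanishes for $g \notin S$.
\end{proof}

A \emph{walk of length $k$} in $G$ is a tuple $(g_0,\ldots,g_k)$ with
$g_{j-1}^{-1}g_j \in S$ for all $j$. Let $\IZ[G^{*+1}]$ be the standard resolution of
$\IZ$, whose differential is the alternating sum of the maps omitting one entry.

\begin{lemma} \label{lem:Phi}
Let $P_* \to M$ be an $S$-bounded resolution. There is an $R \ast G$-linear chain map
$\Phi \colon P_* \to \IZ[G^{*+1}] \otimes M$, compatible with the augmentations to $M$,
such that every element in the image of $\Phi_k$ is a sum of terms $w \otimes x$ with $w$
a walk of length $k$.
\end{lemma}
\begin{proof}
Define
$$\Phi_k(v) = (-1)^{k(k+1)/2} \sum_{g_0,\ldots,g_k \in G} (g_0,\ldots,g_k) \otimes
\varepsilon\, a^0_{g_0}\, \partial\, a^1_{g_1}\, \partial \cdots \partial\, a^k_{g_k}(v).$$
Reading from right to left, we see that the sum is finite. By~\eqref{steps} only walks
occur. The map is $R$-linear, and it commutes with $u_g$ because $u_g a^j_h = a^j_{gh} u_g$.

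Let $k \ge 1$. Omitting the entry $g_j$ amounts to summing over $g_j$, which replaces
$a^j_{g_j}$ by the identity. For $j = 0$ the result is zero since $\varepsilon\partial = 0$.
For $0 < j < k$ it is zero since $\partial\partial = 0$. For $j = k$, taking the sign
$(-1)^k$ into account, we get $\Phi_{k-1}(\partial v)$. So $\Phi$ is a chain map. Finally,
the augmentation sends $\Phi_0(v)$ to $\sum_g \varepsilon a^0_g(v) = \varepsilon(v)$.
\end{proof}

\section{Walks in finite graphs}
\label{sec:walks}

Let $Y$ be a graph with path metric $d$, where $d = \infty$ between different components.
A \emph{walk of length $m$} is a tuple of vertices $(y_0,\ldots,y_m)$ with
$d(y_{j-1},y_j) \le 1$. Let $Z_m(Y)$ be the simplicial complex whose simplices are the
non-empty sets of vertices lying on a common walk of length $m$. We view its points as
probability measures on the vertex set. The dimension of $Z_m(Y)$ is at most $m$, and the
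point of the next result is that $m$ open sets suffice, rather than $m+1$.

\begin{proposition} \label{pro:cover}
For every integer $n \ge 2$ there is an integer $m = m(n) \ge 2$ with the following
property. Let $Y$ be a finite graph in which each ball of radius $1$ has at most $n$
vertices. Then $Z_m(Y)$ is covered by open sets $U_{i,x}$, indexed by $1 \le i \le m$ and
the vertices $x$ of $Y$, such that:
\begin{enumerate}
\item For fixed $i$ the sets $U_{i,x}$ are pairwise disjoint;
\item Each $\mu \in U_{i,x}$ is supported in the ball of radius $3m$ around $x$.
\end{enumerate}
\end{proposition}

We use the Lov\'asz Local Lemma~\cite{EL} in the following form. Consider finitely many
events, each of probability at most $\pi$ and each mutually independent of all but at most
$D \ge 1$ of the others. If $4\pi D \le 1$, then with positive probability none of them occurs.

\begin{proof}
Put $\lambda = \log(n^3+1)$ and choose an integer $m \ge (24 \lambda n^7)^2$. A ball of
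radius $k$ in $Y$ has at most $n^k$ vertices, and at most $n^m$ walks of length $m$ start
at a given vertex.

\medskip\noindent\emph{Step 1: Random sets.}
Let $\rho$ be a random variable with values in $[m,2m]$ and density
$$\varphi(s) = \frac{\lambda \exp(-\lambda(s-m))}{1 - \exp(-\lambda m)} \quad \text{for } s \in [m,2m],$$
and put $\varphi = 0$ elsewhere. For $s \in [m,2m]$ we have
$\varphi(s) = \lambda\bigl(\IP(\rho > s) + (\exp(\lambda m) - 1)^{-1}\bigr)$. Since
$\exp(\lambda m) - 1 \ge n^{3m}$, we get
\begin{equation}
\varphi(s) \le \lambda\bigl(\IP(\rho > s) + n^{-3m}\bigr) \quad \text{for all } s \in \IR. \label{hazard}
\end{equation}
Take independent copies $\rho_{i,x}$ of $\rho$, and fix a linear order on the vertices. Put
\begin{align*}
f_x(\mu) &= \sum_{y} \mu(y) \cdot \min\{d(x,y),3m\};\\
U_{i,x} &= \bigl\{\mu \in Z_m(Y) \mid f_x(\mu) < \rho_{i,x} \text{ and }
f_{x'}(\mu) > \rho_{i,x'} \text{ for all } x' < x\bigr\}.
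\end{align*}
These sets are open and satisfy~(i). If $f_x(\mu) \le 2m$, then some point of the support
of $\mu$ has distance at most $2m$ from $x$. The support has diameter at most $m$, so it
lies in the ball of radius $3m$ around $x$. This proves~(ii). It remains to find radii for
which the sets cover $Z_m(Y)$.

Say that $x$ \emph{cuts $\mu$ at level $i$} if $f_x(\mu) = \rho_{i,x}$ and
$f_{x'}(\mu) > \rho_{i,x'}$ for all $x' < x$. For $y$ in the support of $\mu$ we have
$f_y(\mu) \le m \le \rho_{i,y}$. Hence there is a first vertex $x$ with
$f_x(\mu) \le \rho_{i,x}$. Either $\mu \in U_{i,x}$, or $x$ cuts $\mu$ at level $i$. So a
point which is not covered is cut at all $m$ levels.

\medskip\noindent\emph{Step 2: One walk.}
Fix a walk $w = (y_0,\ldots,y_m)$. The simplex
$\Delta = \{t \in \IR^m \mid 1 \ge t_1 \ge \cdots \ge t_m \ge 0\}$ has volume $1/m!$, and
$$\mu_t = \delta_{y_0} + \sum_{j=1}^m t_j(\delta_{y_j} - \delta_{y_{j-1}}), \quad t \in \Delta,$$
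runs through all probability measures supported on $w$. Let $A_w$ be the event that some
$\mu_t$ is not covered. It is a closed subset of the space of radii, as $\Delta$ is compact.
Let $B_w$ be the ball of radius $3m$ around $y_0$. For $x \notin B_w$ we have
$f_x(\mu_t) > 2m$ for all $t$. Hence $A_w$ depends only on the $\rho_{i,x}$ with $x \in B_w$,
and only vertices of $B_w$ can cut a point $\mu_t$.

For $\mathbf{x} = (x_1,\ldots,x_m) \in B_w^m$ let $A_{w,\mathbf{x}}$ be the event that there
is $t \in \Delta$ such that $x_i$ cuts $\mu_t$ at level $i$ for every $i$. Consider the
affine map
$$F \colon \Delta \to \IR^m, \quad t \mapsto \bigl(f_{x_1}(\mu_t),\ldots,f_{x_m}(\mu_t)\bigr).$$
Its linear part $F'$ has entries of absolute value at most $1$, because $w$ is a walk.
Hadamard's inequality gives $|\det F'| \le m^{m/2}$.

The event $A_{w,\mathbf{x}}$ forces $(\rho_{1,x_1},\ldots,\rho_{m,x_m}) \in F(\Delta)$. If
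$\det F' = 0$, it therefore has probability zero. Otherwise these $m$ radii determine $t$.
The remaining conditions involve only the radii $\rho_{i,x'}$ with $x' < x_i$, which are
independent of them and of one another. Substituting $F(t)$ for the $m$ radii, we obtain in
both cases
$$\IP(A_{w,\mathbf{x}}) = |\det F'| \cdot \int_{\Delta} \prod_{i=1}^m \omega_{x_i}(\mu_t)\, dt,$$
where
$$\omega_x(\mu) = \varphi(f_x(\mu)) \cdot \prod_{x' < x} \IP\bigl(\rho < f_{x'}(\mu)\bigr).$$
From~\eqref{hazard} and $|B_w| \le n^{3m}$ we deduce
$$\sum_{x \in B_w} \omega_x(\mu) \le \lambda \sum_{x \in B_w} \IP(\mu \in U_{1,x}) + \lambda \le 2\lambda,$$
since the events $\mu \in U_{1,x}$ are disjoint. By Step~1 the events $A_{w,\mathbf{x}}$
cover $A_w$. Summing over $\mathbf{x}$ and using $m! \ge (m/3)^m$ yields
$$\IP(A_w) \le \frac{m^{m/2}(2\lambda)^m}{m!} \le \left(\frac{6\lambda}{\sqrt{m}}\right)^m.$$

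\medskip\noindent\emph{Step 3: All walks.}
The event $A_w$ is mutually independent of the events $A_{w'}$ with
$B_w \cap B_{w'} = \emptyset$. Every other walk $w'$ starts within distance $6m$ of $y_0$,
so there are at most $n^{7m}$ of them. By the choice of $m$,
$$4 \cdot \left(\frac{6\lambda}{\sqrt{m}}\right)^m \cdot n^{7m} \le 4^{1-m} \le 1.$$
The Local Lemma provides radii for which no $A_w$ occurs. For these radii the sets
$U_{i,x}$ cover $Z_m(Y)$.
\end{proof}

\section{From walks to projective modules}
\label{sec:projective}

Fix a finite subset $S \subseteq G$ with $e \in S = S^{-1}$. Let $n = \max\{|S|,2\}$ and let
$m = m(n)$ be the number of Proposition~\ref{pro:cover}. We regard $G$ as a graph by joining
$g$ to $gs$ for $s \in S$. The left action of $G$ preserves the path metric $d$. For a
subgroup $\Gamma \subseteq G$ and $g \in G$ define
\begin{equation}
\Gamma_g := \bigl\langle \gamma \in \Gamma \mid d(g,\gamma g) \le 7m \bigr\rangle
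= \bigl\langle \Gamma \cap gS^{7m}g^{-1} \bigr\rangle. \label{Gamma_g}
\end{equation}
We have $\gamma \Gamma_g \gamma^{-1} = \Gamma_{\gamma g}$ for $\gamma \in \Gamma$.

\begin{lemma} \label{lem:join}
Let $\Gamma \subseteq G$ have finite index. There are a simplicial $\Gamma$-complex $J$ of
dimension $m-1$ and a continuous $\Gamma$-map $Z_m(G) \to J$. The vertices of each simplex of
$J$ are ordered in a $\Gamma$-invariant way, compatibly with faces, and the stabilizer of each
simplex lies in some $\Gamma_g$.
\end{lemma}
\begin{proof}
The quotient graph $Y = \Gamma \backslash G$ is finite, and its balls of radius $1$ have at
most $n$ vertices. Its metric is given by
$d(\Gamma g,\Gamma h) = \min_{\gamma \in \Gamma} d(\gamma g,h)$. Pushing forward measures defines
a $\Gamma$-invariant map $q \colon Z_m(G) \to Z_m(Y)$. Let $U_{i,x}$ be the sets of
Proposition~\ref{pro:cover} and put $U_i = \bigcup_x U_{i,x}$. Choose a lift
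$\widetilde{x} \in G$ of each vertex $x$ of $Y$, and form the $\Gamma$-set
$$\Xi = \coprod_{x} \Gamma/\Gamma_{\widetilde{x}}.$$

Let $\mu \in q^{-1}(U_{i,x})$. Choose $h$ in the support of $\mu$. There is $\gamma \in \Gamma$
with $d(\gamma\widetilde{x},h) \le 3m$. For another such choice $(h',\gamma')$ we have
$d(h,h') \le m$, hence $d(\gamma\widetilde{x},\gamma'\widetilde{x}) \le 7m$ and
$\gamma^{-1}\gamma' \in \Gamma_{\widetilde{x}}$. So $\xi_i(\mu) = \gamma\Gamma_{\widetilde{x}}$
defines a $\Gamma$-map $\xi_i \colon q^{-1}(U_i) \to \Xi$. It is locally constant, because $h$
lies in the support of all measures near $\mu$.

Let $J$ be the join of $m$ copies of $\Xi$. Its vertex set is $\Xi \times \{1,\ldots,m\}$, and its
simplices are the non-empty sets of vertices with distinct second coordinates. Order the vertices of
a simplex by this coordinate. An element stabilizing a simplex fixes its vertices, so it lies in a
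$\Gamma$-conjugate of some $\Gamma_{\widetilde{x}}$. Choose continuous functions
$\kappa_i \colon Z_m(Y) \to [0,1]$ with sum $1$ such that the support of $\kappa_i$ lies in $U_i$. Then
$$\mu \mapsto \sum_{i=1}^m \kappa_i(q(\mu)) \cdot (\xi_i(\mu),i)$$
is a $\Gamma$-map to $J$. Near each point it is a continuous map into a single simplex.
\end{proof}

\begin{proposition} \label{pro:dimension}
Let $P_* \to M$ be an $S$-bounded resolution over $R \ast G$, and let $\Gamma \subseteq G$ have
finite index. Suppose that $M$ is projective over $R \ast \Gamma_g$ for every $g \in G$. Then
the cokernel of $\partial_m \colon P_m \to P_{m-1}$ is projective over $R \ast \Gamma$.
\end{proposition}
\begin{proof}
All chain maps in this proof are $R \ast \Gamma$-linear and compatible with the augmentations to
$M$. Let $\iota \colon P_{\le m} \to P_*$ be the inclusion of the subcomplex consisting of
$P_0,\ldots,P_m$.

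The tuples whose entries lie on a common walk of length $m$ span a subcomplex $D_*$ of
$\IZ[G^{*+1}]$. A shorter walk can be extended by repeating its last entry. So the map $\Phi$ of
Lemma~\ref{lem:Phi} sends $P_{\le m}$ to $D_* \otimes M$. Each generator of $D_*$ defines an
affine singular simplex of $Z_m(G)$. Using Lemma~\ref{lem:join}, we obtain a chain map
$$P_{\le m} \to D_* \otimes M \to C^{\operatorname{sing}}_*(Z_m(G)) \otimes M
\to C^{\operatorname{sing}}_*(J) \otimes M.$$

The ordering of the vertices embeds the simplicial chain complex $C_*(J)$ equivariantly into
$C^{\operatorname{sing}}_*(J)$. This embedding is a chain homotopy equivalence over $\IZ$, so it
remains a homology isomorphism after tensoring with $M$. Since $P_{\le m}$ is a bounded complex of
projective $R \ast \Gamma$-modules, the chain map above lifts up to homotopy to
$$\theta \colon P_{\le m} \to C_*(J) \otimes M.$$
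We have $\theta_m = 0$, because $J$ has dimension $m-1$.

Each $C_k(J)$ is a sum of permutation modules $\IZ[\Gamma/K]$ with $K$ contained in some $\Gamma_g$.
By Lemma~\ref{lem:induced}~(i), the complex $C_*(J) \otimes M$ consists of projective
$R \ast \Gamma$-modules. As $P_* \to M$ is a resolution, there is a chain map
$\eta \colon C_*(J) \otimes M \to P_*$, and there is a chain homotopy $h$ between $\iota$ and
$\eta \circ \theta$. In degree $m$ this reads
$$\id_{P_m} = \partial_{m+1} h_m + h_{m-1}\partial_m.$$
Hence $\partial_m = \partial_m h_{m-1} \partial_m$. So $\partial_m h_{m-1}$ is an idempotent
endomorphism of $P_{m-1}$ with the same image as $\partial_m$. Thus $\coker(\partial_m)$ is isomorphic to a direct
summand of $P_{m-1}$ over $R \ast \Gamma$.
\end{proof}

The next lemma supplies enough subgroups $\Gamma$ for which all $\Gamma_g$ are small.

\begin{lemma} \label{lem:quotient}
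Let $G$ be residually finite. There is a normal subgroup $L \subseteq G$ of finite index with the
following properties.
\begin{enumerate}
\item If $\Gamma$ is the preimage of an elementary abelian subgroup of $G/L$, then $\Gamma_g$ is
elementary abelian for every $g \in G$.
\item If $\Gamma = L$, then $\Gamma_g$ is trivial for every $g \in G$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $T = S^{7m}$. We can choose $L$ such that:
\begin{itemize}
\item $L$ contains no non-trivial commutator of two elements of $T$;
\item If $t \in T$ has finite order, then $\langle t \rangle \cap L = \{e\}$;
\item If $t \in T$ has infinite order, then its order in $G/L$ is a composite number.
\end{itemize}
There are finitely many conditions, and each of them persists when $L$ is made smaller. The first two
can be met by residual finiteness. For the third, take a finite quotient in which $t$ has order $k > 1$,
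and then a finer one in which $t^k$ is non-trivial.

It follows that $t \in T$ and $t^p \in L$ for a prime $p$ imply $t^p = e$, and that $T \cap L = \{e\}$.
The latter gives~(ii), as $L$ is normal. Let $\Gamma/L$ be an elementary abelian $p$-group. The finitely
many generators of $\Gamma_g$ in~\eqref{Gamma_g} lie in $gTg^{-1}$, and their $p$-th powers and
commutators lie in $L$. Hence these powers and commutators are trivial. This proves~(i).
\end{proof}

\section{Changing the group}
\label{sec:change}

We first check that boundedness survives when a normal subgroup is moved into the coefficients.

\begin{lemma} \label{lem:absorb}
Let $K \subseteq G$ be normal. A bounded resolution over $R \ast G$ is also bounded over the crossed
product $(R \ast K) \ast (G/K)$ of~\eqref{absorb}.
\end{lemma}
\begin{proof}
Let $a^k$ and $S$ be as in Definition~\ref{def:bounded}. The sum $b^k = \sum_{h \in K} a^k_h$ is finite
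on each element and is $K$-invariant, hence $R \ast K$-linear. Its translate by $gK$ is
$\sum_{h \in gK} a^k_h$. So $b^k$ is a partition of unity with respect to $G/K$. By~\eqref{steps} we have
$b^{k-1} \partial_k b^k_{gK} = 0$ unless $gK$ lies in the image of $S$.
\end{proof}

Coefficients can also be pulled back. Given $R \ast_{c,\tau} G$ and a homomorphism
$\phi \colon \widetilde{G} \to G$, the data $c \circ \phi$ and $\tau \circ (\phi \times \phi)$ define a
crossed product $R \ast \widetilde{G}$. It comes with the ring homomorphism
$R \ast \widetilde{G} \to R \ast G$ sending $ru_g$ to $ru_{\phi(g)}$.

\begin{lemma} \label{lem:lift}
Let $G = \colim_{i} G_i$ be a directed colimit with canonical maps $\phi_i \colon G_i \to G$. Let
$H \subseteq G$ have finite index and put $H_i = \phi_i^{-1}(H)$. Let $M$ be a finitely generated
$R \ast G$-module which is projective over $R \ast H$. Then for some $i$ there is a finitely generated
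$R \ast G_i$-module $M_i$ which is projective over $R \ast H_i$ and satisfies
$$M \cong (R \ast G) \otimes_{R \ast G_i} M_i.$$
\end{lemma}
\begin{proof}
A surjection $(R \ast G)^k \to M$ splits over $R \ast H$, so its kernel is finitely generated and projective
over $R \ast H$. Thus $M$ is the cokernel of an $R \ast G$-linear map
$\alpha \colon (R \ast G)^l \to (R \ast G)^k$, and there is an $R \ast H$-linear map $\beta$ in the opposite
direction with $\alpha\beta\alpha = \alpha$.

Lift a set of representatives for $H \backslash G$ to some $G_{i_0}$. For $i \ge i_0$ the images of these
lifts represent $H_i \backslash G_i$. They give compatible finite bases of $R \ast G_i$ over $R \ast H_i$ and
of $R \ast G$ over $R \ast H$. So $\alpha$ is a finite matrix over $R \ast G = \colim_i R \ast G_i$, and $\beta$
is a finite matrix over $R \ast H = \colim_i R \ast H_i$. For large $i$ they lift to an $R \ast G_i$-linear map
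$\alpha_i$ and an $R \ast H_i$-linear map $\beta_i$. After increasing $i$ we have
$\alpha_i\beta_i\alpha_i = \alpha_i$. Then $M_i = \coker(\alpha_i)$ has the required properties.
\end{proof}

\begin{lemma} \label{lem:LEF}
Let $\phi \colon \widetilde{G} \to G$ be a homomorphism, where $\widetilde{G}$ is finitely presented and $G$ is
locally embeddable into finite groups. If $\phi(g) \neq e$, then $g$ has non-trivial image in some finite quotient
of $\widetilde{G}$.
\end{lemma}
\begin{proof}
Fix a finite presentation and a word representing $g$. Let $T \subseteq G$ consist of $e$ and of the images of the
generators, of their inverses, and of all initial segments of this word and of the relators. Let $\psi$ be an
injective map from $T$ to a finite group which preserves the products defined in $T$. Sending each generator $s$
to $\psi(\phi(s))$ respects the relators. The resulting homomorphism sends $g$ to $\psi(\phi(g))$, which differs
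from $\psi(e) = e$.
\end{proof}

\section{Proof of the main theorems}
\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{the:bounded}]
Let $P_* \to M$ be $S$-bounded. Take $m$ as in Section~\ref{sec:projective} and $L$ as in
Lemma~\ref{lem:quotient}. Put $N = \coker(\partial_m)$, so that there is an exact sequence
$$0 \to N \to P_{m-2} \to \cdots \to P_0 \to M \to 0.$$
(i) By Lemma~\ref{lem:quotient}~(ii) and Proposition~\ref{pro:dimension}, the module $N$ is projective over $R \ast L$.
\\[1mm]
(ii) Let $E \subseteq G/L$ be elementary abelian with preimage $\Gamma$. By Lemma~\ref{lem:quotient}~(i) and
Proposition~\ref{pro:dimension}, the module $N$ is projective over $R \ast \Gamma = (R \ast L) \ast E$.
Theorem~\ref{the:Chouinard}, applied to the crossed product $(R \ast L) \ast (G/L)$, shows that $N$ is projective
over $R \ast G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:fibered}]
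The condition is necessary, since restriction preserves projectivity. For the converse we may replace $G'$ by the
image of $\phi$. Let $K$ be the kernel, and let $M$ be the given module. By Lemma~\ref{lem:examples}~(ii) and
Lemma~\ref{lem:absorb}, it has a bounded resolution over $(R \ast K) \ast G'$. By hypothesis it is projective over
$(R \ast K) \ast E$ for all elementary abelian subgroups $E \subseteq G'$. Theorem~\ref{the:bounded}~(ii) shows that
$M$ has finite projective dimension. By Lemma~\ref{lem:induced}~(ii) it is projective.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:profinite}]
Let $K$ be the kernel of $G \to \widehat{G}$. Then $K \subseteq H$, and $G/K$ is residually finite. Let $M$ be the
given module, and let $\Gamma$ be the preimage of an elementary abelian $p$-subgroup $E \subseteq G/K$.

If $p$ is invertible in $R$, then $M$ is projective over $R \ast \Gamma = (R \ast K) \ast E$ by Maschke's theorem,
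since it is projective over $R \ast K$. If $p$ is not invertible, then $\Gamma \subseteq H$, because $g^p \in K$ for
all $g \in \Gamma$. So $M$ is again projective over $R \ast \Gamma$. Now apply Theorem~\ref{the:fibered} to $G \to G/K$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:LEF}]
Let $(G,H,R)$ satisfy Moore's condition, and let $M$ be a finitely generated $R \ast G$-module which is projective over
$R \ast H$. Write $G$ as a directed colimit of finitely presented groups $G_i$, and choose $i$ and $M_i$ as in
Lemma~\ref{lem:lift}.

Let $g \in G_i \setminus H_i$, and let $p$ be a prime which is not invertible in $R$. Then $\phi_i(g) \notin H$, so
$\phi_i(g^p) \neq e$ by Moore's condition. By Lemma~\ref{lem:LEF}, the element $g^p$ is non-trivial in the profinite
completion of $G_i$. Corollary~\ref{cor:profinite} shows that $M_i$ is projective over $R \ast G_i$. Hence
$M \cong (R \ast G) \otimes_{R \ast G_i} M_i$ is projective.
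\end{proof}

\begin{proof}[Proof of Theorem~\ref{the:colimits}]
Let $G = \colim_i G_i$, where each $G_i$ satisfies the conjecture. Take $(G,H,R)$ and $M$ as in
Definition~\ref{def:Moore}, and choose $i$ and $M_i$ as in Lemma~\ref{lem:lift}. An element of prime order $p$ in
$G_i \setminus H_i$ is mapped to an element of order $p$ in $G \setminus H$. So $(G_i,H_i,R)$ satisfies Moore's
condition. Hence $M_i$ is projective, and therefore so is $M$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:regular}]
Let $M$ be of type $FP$ over $R \ast H$, of projective dimension $k$ over this ring. We use induction on $k$. The case
$k = 0$ is Theorem~\ref{the:LEF}. If $k > 0$, choose a surjection onto $M$ from a finitely generated free
$R \ast G$-module. By Schanuel's lemma its kernel is of type $FP$ over $R \ast H$, of projective dimension $k-1$. So the
kernel is of type $FP$ over $R \ast G$, and so is $M$. The last assertion follows because a finitely presented
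$R \ast G$-module is finitely presented over $R \ast H$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:periodic}]
Splicing copies of the given sequence yields a periodic resolution of $M$. It is bounded by
Lemma~\ref{lem:examples}~(i). The module $M$ occurs in it as a syzygy of arbitrarily high order. Hence, for any subgroup
$K \subseteq G$, finite projective dimension of $M$ over $R \ast K$ implies projectivity over $R \ast K$. For $K = \{e\}$
this shows that $M$ is projective over $R$. Both claims now follow from Theorem~\ref{the:bounded}.
\end{proof}

\end{document}
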